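\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{cor*}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ffo}{\mathcal{F}_{\mathrm{fo}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fundamental groups of matrix ultraproducts]{A short proof that matrix ultraproducts have trivial fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ando and Goldbring showed that every tracial ultraproduct $\prod_\cU M_n(\C)$ has trivial first-order fundamental group. We give a short proof of their theorem. For $p=2,3$ we write down a sentence that vanishes in $M_n(\C)$ when $n$ is a power of $p^2$, and that can be small only when $n$ is close in ratio to a power of $p$. This confines the first-order fundamental group to $2^\Z\cap 3^\Z=\{1\}$.
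\end{abstract}

\maketitle

\section{Introduction}

A nonprincipal ultrafilter $\cU$ on $\N$ determines a II$_1$ factor $\prod_\cU M_n(\C)$, the tracial ultraproduct of the matrix algebras. Such a factor is called a \emph{matrix ultraproduct}. This paper concerns the problem of telling a matrix ultraproduct apart from its amplifications.

For a II$_1$ factor $\M$ and $t>0$, the \emph{amplification} $\M_t$ is the corner of $M_N(\M)$ cut out by a projection of normalized trace $t/N$, where $N>t$ is any integer. The \emph{fundamental group} of Murray and von Neumann \cite{MvN} and the \emph{first-order fundamental group} of Goldbring and Hart \cite{GH} are
\[
\mathcal F(\M):=\{t>0:\M_t\cong\M\}\quad\text{and}\quad\Ffo(\M):=\{t>0:\M_t\equiv\M\}.
\]
Here $\equiv$ is elementary equivalence in continuous logic, so $\mathcal F(\M)\subseteq\Ffo(\M)$. Our aim is a short proof of the following theorem of Ando and Goldbring \cite{AG}.

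\begin{thm*}
Every matrix ultraproduct $\M$ satisfies $\Ffo(\M)=\mathcal F(\M)=\{1\}$.
\end{thm*}

As in \cite{AG}, this has the following consequence.

\begin{cor*}
There are continuum many matrix ultraproducts, no two of which are elementarily equivalent.
\end{cor*}

The corollary answers Popa's question of whether matrix ultraproducts fall into uncountably many isomorphism classes \cite[Introduction]{FHS1}. Before 2026, a positive answer was known only when the continuum hypothesis fails \cite{FS}. Alekseev and Thom \cite{AT2} proved the corollary independently of \cite{AG}, and they proved the theorem for an explicit family of matrix ultraproducts. They recover the diagonal subalgebra and its normalizer by means of the internality theorem of \cite{ALT}, and then build on their work on universal sofic groups \cite{AT1}.

The closest earlier work is \cite{AG}, and we keep its general plan. One defines a uniformly discrete group of unitaries by a formula, transfers the definition to another matrix algebra, rounds the resulting set to a finite group, and compares it with a true representation. In \cite{AG} this plan is carried out twice. Affine groups over finite fields are used first, to recover a tensor square decomposition together with its flip. An abelian $2$-group inside one tensor factor is then shown to act almost regularly, by perturbing an idempotent in its Fourier algebra. This leaves the powers of $4$ as possible elements of $\Ffo$, and they are excluded by repeatedly taking square roots of the dimension.

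Our observation is that one can instead define a $p$-group that acts \emph{irreducibly} on the whole space, namely the Pauli (or finite Heisenberg) group. Up to scalars, it is a product of four conjugates of an easily defined abelian group. The dimension of an irreducible representation of a finite $p$-group is a power of $p$, so no tensor decomposition has to be recovered and no multiplicities have to be computed. Using both $p=2$ and $p=3$ then removes the need for square roots. The prime number theorem, which \cite{AG} uses to choose the finite fields, is not needed either.

Section \ref{sec:outline} derives the theorem from three statements about matrices, which are proved in Sections \ref{sec:definable}--\ref{sec:dimension}. We say there which ideas are borrowed, but no result of \cite{AG} or \cite{AT2} is assumed. Apart from textbook facts on finite groups and on continuous logic (for the latter see \cite{FHS2}), the only outside input is the existence of quantum expanders. A brief appendix checks that our sentences are $\exists\forall\exists$, which is the complexity obtained in \cite{AG}.

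\section*{Declaration of AI Usage}

The argument and the text of this paper were produced by an AI system.

\section{Outline of the proof}\label{sec:outline}

We write $M_n:=M_n(\C)$, with unitary group $\U(n)$, trace $\Tr$ and normalized trace $\tr$. Distances between matrices are measured in the norm $\|x\|_2=\tr(x^*x)^{1/2}$. Throughout, $p$ is $2$ or $3$. Since $\mathcal F\subseteq\Ffo$, what we have to prove is:

\begin{thm}\label{thm:main}
If $\cU$ is a nonprincipal ultrafilter on $\N$, then $\Ffo(\prod_\cU M_n)=\{1\}$.
\end{thm}

It will follow quickly from a statement about individual matrix algebras.

\begin{thm}\label{thm:sentence}
There is a sentence $\sigma_p$ in the language of tracial von Neumann algebras such that:
\begin{enumerate}
\item $\sigma_p^{M_n}=0$ whenever $n=p^{2k}$ with $k\geq1$;
\item $\dist(\log_pn,\Z)\leq 10^5\,(\sigma_p^{M_n})^2$ for every $n\geq 1$.
\end{enumerate}
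\end{thm}

All of our formulae are Lipschitz for $\|\cdot\|_2$ on the unit ball, and we allow them to quantify over unitaries. This is only an abbreviation. By polar decomposition, a contraction $x$ in a tracial von Neumann algebra is within $\|1-x^*x\|_2$ of a unitary. Hence, if $\psi$ is $L$-Lipschitz, then
\begin{equation}\label{eq:unitaries}
\inf_{u\text{ unitary}}\psi(u)=\inf_{\|x\|\leq1}\bigl(\psi(x)+L\|1-x^*x\|_2\bigr),
\end{equation}
and suprema are treated by changing signs.

\subsection{Proof of Theorem \ref{thm:sentence}, modulo three ingredients}

Let $k\geq1$, $d:=p^k$ and $\omega:=e^{2\pi i/p}$. Index the standard basis $(e_s)$ of $\C^d$ by $s\in\mathbb F_p^k$. For $a,b\in\mathbb F_p^k$, define unitaries by
\[
X_ae_s:=e_{s+a},\qquad Z_be_s:=\omega^{b\cdot s}e_s.
\]
Then $Z_bX_a=\omega^{a\cdot b}X_aZ_b$, and the $d^2$ matrices $X_aZ_b$ form an orthonormal basis of $M_d$. The \emph{Pauli group} in $M_{d^2}=M_d\otimes M_d$ is
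\[
G_k:=\{\omega^cX_aZ_b\otimes X_{a'}Z_{b'}\ :\ c\in\mathbb F_p,\ a,b,a',b'\in\mathbb F_p^k\}.
\]
It has the following four properties.
\begin{itemize}
\item[(P1)] $G_k$ is closed under multiplication.
\item[(P2)] Distinct elements of $G_k$ are at distance at least $1$. Indeed, they are either orthogonal or differ by a factor $\omega^c\neq1$.
\item[(P3)] $g^{p^2}=1$ for $g\in G_k$, because $g^p$ is a power of $\omega$.
\item[(P4)] $\|x-\tr(x)1\|_2\leq\max_{g\in G_k}\|[x,g]\|_2$ for $x\in M_{d^2}$. Indeed, $G_k$ spans $M_{d^2}$, so the average of $gxg^*$ over $G_k$ is $\tr(x)1$.
\end{itemize}

The first ingredient says that one formula defines all of these groups.

\begin{thm}\label{thm:definable}
There is a nonnegative formula $\rho(u,\vec z)$, depending only on $p$, with the following property. For each $k\geq1$ there is a tuple $\vec z$ in $\U(p^{2k})$ such that $\rho(u,\vec z)=\dist(u,G_k)$ for all $u\in\U(p^{2k})$.
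\end{thm}

The other two ingredients explain what approximate versions of (P1)--(P4) imply in an arbitrary $M_n$. For a group $\Gamma$, we call $f:\Gamma\to\U(n)$ a \emph{$\delta$-almost representation} if $\|f(gh)-f(g)f(h)\|_2\leq\delta$ for all $g,h\in\Gamma$.

\begin{thm}\label{thm:rounding}
Let $0<\delta\leq1/40$, and let $S\subseteq\U(n)$ be a nonempty set such that, for all $u,v\in S$:
\begin{enumerate}
\item[(i)] $\|uv-w\|_2\leq\delta$ for some $w\in S$;
\item[(ii)] if $\|u-v\|_2<1/2$, then $\|u-v\|_2\leq\delta$;
\item[(iii)] $\|u^{p^2}-1\|_2\leq\delta$.
\end{enumerate}
Then there are a finite $p$-group $\Gamma$ and a $2\delta$-almost representation $f:\Gamma\to\U(n)$ such that every element of $S$ is within $\delta$ of $f(\Gamma)$.
\end{thm}

\begin{thm}\label{thm:dimension}
Let $f:\Gamma\to\U(n)$ be a $\delta$-almost representation of a finite group. Suppose that every contraction $x\in M_n$ satisfies
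\begin{equation}\label{eq:irreducible}
\|x-\tr(x)1\|_2\leq\max_{g\in\Gamma}\|[x,f(g)]\|_2+\delta.
\end{equation}
Then $\Gamma$ has an irreducible representation whose dimension $D$ satisfies $\min(D/n,\,n/D)\geq1-17\delta^2$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:sentence}]
Abbreviate $\rho(u,\vec z)$ to $\rho(u)$. Let $u,v,w$ and the entries of $\vec z$ range over unitaries, and let $x$ range over contractions. We express (P1)--(P4) by the formulae
\begin{align*}
\theta_1&:=\sup_{u,v}\,\inf_w\,\max\bigl(\rho(w),\ \|uv-w\|_2-\rho(u)-\rho(v)\bigr),\\
\theta_2&:=\sup_{u,v}\,\bigl(\min(\|u-v\|_2,\,1-\|u-v\|_2)-\rho(u)-\rho(v)\bigr),\\
\theta_3&:=\sup_u\,\bigl(\|u^{p^2}-1\|_2-p^2\rho(u)\bigr),\\
\theta_4&:=\sup_x\,\inf_w\,\max\bigl(\rho(w),\ \|x-\tr(x)1\|_2-\|[x,w]\|_2\bigr),
\end{align*}
and we set
\[
\sigma_p:=\inf_{\vec z}\,\max(\theta_1,\theta_2,\theta_3,\theta_4).
\]
Since $\rho\geq0$, we have $\sigma_p\geq0$.

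For (1), take $\vec z$ from Theorem \ref{thm:definable}. Given $u$ and $v$, let $g,h\in G_k$ be at distance $\rho(u)$ from $u$ and $\rho(v)$ from $v$, respectively. By (P1), the choice $w=gh$ shows that $\theta_1\leq0$. The function $r\mapsto\min(r,1-r)$ is $1$-Lipschitz and, by (P2), nonpositive at $r=\|g-h\|_2$, so $\theta_2\leq0$. By (P3), $\|u^{p^2}-1\|_2\leq p^2\|u-g\|_2$, so $\theta_3\leq0$. Finally, (P4) gives $\theta_4\leq0$.

The inequality in (2) is trivial if $\sigma_p^{M_n}\geq1/400$, as its left side is at most $1/2$. So let $\sigma_p^{M_n}<\varepsilon\leq1/400$. Choose $\vec z$ in $\U(n)$ at which every $\theta_i$ is less than $\varepsilon$, and put
\[
S:=\{u\in\U(n):\rho(u)<\varepsilon\}.
\]
The bound on $\theta_4$ says that for every contraction $x$ there is $w\in S$ with
\begin{equation}\label{eq:witness}
\|x-\tr(x)1\|_2<\|[x,w]\|_2+\varepsilon.
\end{equation}
In particular, $S$ is nonempty. The bounds on $\theta_1$, $\theta_2$ and $\theta_3$ give conditions (i), (ii) and (iii) of Theorem \ref{thm:rounding} with $\delta=10\varepsilon$. We obtain a finite $p$-group $\Gamma$ and a $20\varepsilon$-almost representation $f:\Gamma\to\U(n)$ whose image comes within $10\varepsilon$ of each point of $S$.

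Replacing $w$ in \eqref{eq:witness} by a nearest point of $f(\Gamma)$ changes the right side by at most $20\varepsilon$. Thus Theorem \ref{thm:dimension} applies with $21\varepsilon$ in place of $\delta$. The dimension $D$ that it provides divides $|\Gamma|$ \cite[Section 6.5]{Serre}, so $D$ is a power of $p$. Since $17\cdot21^2<7500$ and $7500\varepsilon^2<1/2$, we get
\[
\dist(\log_pn,\Z)\leq|\log_p(n/D)|\leq-\log_2(1-7500\varepsilon^2)\leq15000\varepsilon^2.
\]
Now let $\varepsilon$ decrease to $\sigma_p^{M_n}$.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:main}}

Put $\M:=\prod_\cU M_n$. We use two standard facts about amplifications.

First, elementarily equivalent II$_1$ factors have elementarily equivalent $s$-amplifications for every $s>0$ \cite[Lemma 2.5]{GP}. Indeed, they have isomorphic ultrapowers by the Keisler--Shelah theorem, and amplification commutes with ultrapowers.

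Second, for positive integers $m_n$,
\begin{equation}\label{eq:corner}
\lim_\cU\frac{m_n}{n}=r\in(0,\infty)\quad\Longrightarrow\quad\prod_\cU M_{m_n}\cong\M_r.
\end{equation}
To see this, fix an integer $N>r$ and compress $M_N(\M)=\prod_\cU M_{Nn}$ by a projection whose coordinates have rank $\min(m_n,Nn)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\M\equiv\M_t$. Let $a_n$ be the largest power of $p^2$ not exceeding $n$, and set
\[
s:=\lim_\cU\frac{a_n}{n}\in[p^{-2},1],\qquad m_n:=\lceil ta_n\rceil.
\]
The two facts above give
\[
\prod_\cU M_{a_n}\cong\M_s\equiv(\M_t)_s\cong\M_{st}\cong\prod_\cU M_{m_n}.
\]
By {\L}o\'s's theorem and Theorem \ref{thm:sentence}(1), the values of $\sigma_p$ in $M_{m_n}$ tend to $0$ along $\cU$. By Theorem \ref{thm:sentence}(2), so do the numbers $\dist(\log_pm_n,\Z)$. But $\log_pa_n$ is an integer and $\log_pm_n-\log_pa_n\to\log_pt$. Hence $t\in p^\Z$. This holds for both $p=2$ and $p=3$, so $t=1$.
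\end{proof}

The corollary in the introduction follows. If $\M_s\equiv\M_t$, then $\M\equiv\M_{t/s}$, so $s=t$. Moreover, for $t\geq1$, \eqref{eq:corner} identifies $\M_t$ with the matrix ultraproduct along the image of $\cU$ under the injection $n\mapsto\lceil tn\rceil$.

\section{Proof of Theorem \ref{thm:definable}}\label{sec:definable}

We keep the notation $d=p^k$, and we begin by defining the abelian group
\[
H:=\{X_a\otimes1:a\in\mathbb F_p^k\}\subseteq\U(d^2).
\]
Two tools are used for this, and both also appear in \cite{AG}. The first is a quantum expander, which singles out $M_d\otimes1$. The following fact comes from the work of Hastings \cite{Hastings}; see \cite[Proposition 4.1]{Ioana}.

\begin{fact}\label{fact:expander}
There is $\eta>0$ such that for every $d\geq1$ there are $v_1,v_2\in\U(d)$ with
\[
\|y-\tr(y)1\|_2^2\leq\eta^2\bigl(\|[y,v_1]\|_2^2+\|[y,v_2]\|_2^2\bigr)\qquad(y\in M_d).
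\]
\end{fact}

Put $B_i:=1\otimes v_i$, and let $E$ be the trace-preserving conditional expectation onto $M_d\otimes1$. Expand $u\in M_{d^2}$ in an orthonormal basis of the first tensor factor and apply Fact \ref{fact:expander} to each coefficient. Summing gives
\begin{equation}\label{eq:gap}
\|u-E(u)\|_2\leq\eta\bigl(\|[u,B_1]\|_2+\|[u,B_2]\|_2\bigr).
\end{equation}

The second tool is the Kac--Takesaki unitary $V(e_s\otimes e_t):=e_s\otimes e_{s+t}$. The next identity is a variant of \cite[Lemma 5.1]{AG}. It is also a matrix form of the Fourier analysis in \cite{BCHKS} of the Blum--Luby--Rubinfeld linearity test \cite{BLR}.

\begin{lem}\label{lem:linearity}
If $y=\sum_{a,b}c_{ab}X_aZ_b\in M_d$, then
\[
\|V(y\otimes1)V^*-y\otimes y\|_2^2=\sum_{a,b}|c_{ab}|^2\,\|X_a-y\|_2^2.
\]
\end{lem}

\begin{proof}
On basis vectors one checks that $V(X_a\otimes1)V^*=X_a\otimes X_a$ and that $V$ commutes with $Z_b\otimes1$. Hence
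\[
V(y\otimes1)V^*-y\otimes y=\sum_{a,b}c_{ab}\,X_aZ_b\otimes(X_a-y),
\]
and the summands are orthogonal.
\end{proof}

Let $F$ be the flip on $\C^d\otimes\C^d$, and set
\begin{align*}
\gamma(u)&:=\|VuV^*-uFuF^*\|_2,\\
\varphi(u)&:=\gamma(u)+6\eta\bigl(\|[u,B_1]\|_2+\|[u,B_2]\|_2\bigr).
\end{align*}
Note that $\gamma$ is $3$-Lipschitz on contractions, and that $\gamma(y\otimes1)^2$ is the quantity computed in Lemma \ref{lem:linearity}.

\begin{lem}\label{lem:H}
The formula $\varphi$ vanishes on $H$, and $\dist(u,H)\leq\varphi(u)$ for all $u\in\U(d^2)$.
\end{lem}

\begin{proof}
The first claim holds because $V(X_a\otimes1)V^*=X_a\otimes X_a$ and $H$ commutes with $B_1$ and $B_2$. For the second, write $E(u)=y\otimes1$, and put
\[
\beta:=\|u-y\otimes1\|_2,\qquad r:=\min_a\|y-X_a\|_2.
\]
Then $y$ is a contraction, $r\leq2$, and $1-\|y\|_2\leq\beta$. Lemma \ref{lem:linearity} gives $\|y\|_2\,r\leq\gamma(y\otimes1)$. Therefore
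\[
r\leq\|y\|_2\,r+2\beta\leq\gamma(y\otimes1)+2\beta\leq\gamma(u)+5\beta.
\]
So $\dist(u,H)\leq\beta+r\leq\gamma(u)+6\beta$, which is at most $\varphi(u)$ by \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:definable}]
The Fourier transform $e_s\mapsto d^{-1/2}\sum_t\omega^{s\cdot t}e_t$ conjugates $X_a$ to $Z_a$. Let $R\in\U(d^2)$ be this transform acting on the first tensor factor. For $\vec h=(h_1,h_2,h_3,h_4)$, put
\[
\mu(\vec h):=h_1Rh_2R^*\cdot F\,h_3Rh_4R^*\,F^*.
\]
Then $G_k=\{\omega^c\mu(\vec h):c\in\mathbb F_p,\ \vec h\in H^4\}$. With $\vec z:=(V,F,R,B_1,B_2)$ and with the $h_i$ ranging over unitaries, define
\begin{equation}\label{eq:rho}
\rho(u,\vec z):=\inf_{\vec h}\,\min_{c\in\mathbb F_p}\Bigl(\|u-\omega^c\mu(\vec h)\|_2+\sum_{i=1}^4\varphi(h_i)\Bigr).
\end{equation}
As a formula in the variables $u$ and $\vec z$, this does not depend on $k$. Restricting the infimum to $H^4$ shows that $\rho(u,\vec z)\leq\dist(u,G_k)$. Conversely, by Lemma \ref{lem:H}, moving each $h_i$ to a nearest point of $H$ moves $\mu(\vec h)$ by at most $\sum_i\varphi(h_i)$. This gives the opposite inequality.
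\end{proof}

\section{Proof of Theorem \ref{thm:rounding}}\label{sec:rounding}

This is the clustering argument of \cite[Theorem 3.2]{AG}, carried out in a single matrix algebra.

Let $\Gamma\subseteq S$ be maximal subject to its distinct elements being at distance at least $1/2$. It is nonempty, and it is finite because $\U(n)$ is compact. By maximality and (ii), every element of $S$ is within $\delta$ of $\Gamma$. By (i), we can therefore choose, for all $g,h\in\Gamma$, an element $g*h\in\Gamma$ with
\[
\|g*h-gh\|_2\leq2\delta.
\]

We now use three times that elements of $\Gamma$ at distance less than $1/2$ are equal. First, $(g*h)*l$ and $g*(h*l)$ are both within $4\delta$ of $ghl$, so $*$ is associative. Second, if $g*h=g*l$ or $h*g=l*g$, then $\|h-l\|_2\leq4\delta$, so $h=l$. Thus $(\Gamma,*)$ is a finite cancellative semigroup, and hence a group.

Third, the $(p^2+1)$-st power of $g$ in this group is within $2p^2\delta$ of the matrix $g^{p^2+1}$, which by (iii) is within $\delta$ of $g$. Since $(2p^2+1)\delta\leq19\delta<1/2$, this power equals $g$. So the order of each element divides $p^2$, and $\Gamma$ is a $p$-group by Cauchy's theorem. The inclusion $f:\Gamma\to\U(n)$ has the required properties. \qed

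\section{Proof of Theorem \ref{thm:dimension}}\label{sec:dimension}

The theorem can be deduced from the stability theorem of Gowers and Hatami \cite{GoHa} (see also \cite{DOT}), in the manner of \cite[Section 3]{AG}. Since we need only a dimension, we give a direct argument. It starts from the dilation that is commonly used to prove their theorem.

Let $\mathcal K$ be the Hilbert space of functions $\Gamma\to\C^n$, formed with the uniform probability measure on $\Gamma$. Define a unitary representation $\pi$ on $\mathcal K$ and an isometry $J:\C^n\to\mathcal K$ by
\[
(\pi(h)\xi)(g):=\xi(gh),\qquad(Jv)(g):=f(g)v.
\]
For operators between any of the spaces $\C^n$ and $\mathcal K$, we keep the normalization $\|y\|_2^2=\Tr(y^*y)/n$. Then $\|\pi(h)J-Jf(h)\|_2^2$ is the average over $g$ of $\|f(gh)-f(g)f(h)\|_2^2$. Consequently,
\begin{equation}\label{eq:intertwine}
\|\pi(h)J-Jf(h)\|_2\leq\delta,\qquad\|J^*\pi(h)-f(h)J^*\|_2\leq\delta.
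\end{equation}
The second inequality comes from the first by taking adjoints and multiplying by unitaries.

Put $P:=JJ^*$, so that $\|P\|_2=1$. By \eqref{eq:intertwine}, $\|[\pi(h),P]\|_2\leq2\delta$. Let $T$ be the average of the projections $\pi(h)P\pi(h)^*$. Then $0\leq T\leq1$ and $\|P-T\|_2\leq2\delta$. Moreover, $T$ is the orthogonal projection of $P$ onto the commutant $\pi(\Gamma)'$, so $\|T\|_2^2\geq1-4\delta^2$.

Split each eigenspace of $T$ into mutually orthogonal irreducible subrepresentations. This gives projections $q_i\in\pi(\Gamma)'$ with $\sum_iq_i=1$ and $T=\sum_it_iq_i$, where $0\leq t_i\leq1$. Let $D_i$ be the rank of $q_i$, and set
\[
x_i:=J^*q_iJ\in M_n,\qquad s_i:=\tr(x_i)\geq0.
\]
Since $\Tr(q_iP)=\Tr(q_iT)$, we have $s_i=t_iD_i/n$. Hence
\begin{equation}\label{eq:st}
\sum_is_i=1,\qquad\sum_is_it_i=\|T\|_2^2\geq1-4\delta^2.
\end{equation}
It remains to find an index $i$ for which $s_i$ and $t_i$ are both close to $1$.

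For any choice of signs, $y:=\sum_i\pm q_i$ is a unitary commuting with $\pi(\Gamma)$. By \eqref{eq:intertwine}, the contraction $x:=J^*yJ=\sum_i\pm x_i$ satisfies $\|[x,f(h)]\|_2\leq2\delta$ for all $h$. So \eqref{eq:irreducible} gives $\|x-\tr(x)1\|_2\leq3\delta$. Squaring and averaging over all choices of signs, we obtain
\[
\sum_i\bigl(\|x_i\|_2^2-s_i^2\bigr)=\sum_i\|x_i-s_i1\|_2^2\leq9\delta^2.
\]
The positive matrix $x_i$ has rank at most $D_i$, so the Cauchy--Schwarz inequality yields $\|x_i\|_2^2\geq ns_i^2/D_i=s_it_i$. With \eqref{eq:st}, it follows that $\sum_is_i^2\geq1-13\delta^2$, and therefore
\[
\sum_is_i(s_i+t_i)\geq2-17\delta^2.
\]
The $s_i$ are probability weights, so $s_i+t_i\geq2-17\delta^2$ for some $i$. As $s_i,t_i\leq1$, both numbers are at least $1-17\delta^2$. Finally, $s_i=t_iD_i/n$ gives $D_i/n\geq s_i$ and $n/D_i\geq t_i$. The restriction of $\pi$ to the range of $q_i$ is the required irreducible representation. \qed

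\medskip

All three ingredients have now been established, so the proof of Theorem \ref{thm:main} is complete.

\appendix
\section{The quantifier complexity of $\sigma_p$}

By \eqref{eq:rho}, $\rho$ is an infimum of a quantifier-free formula. In each $\theta_i$, the expression under the outer supremum is a continuous nonincreasing function of whichever of the values $\rho(u)$ and $\rho(v)$ occur in it. The infima defining these values can therefore be absorbed into the outer supremum. Likewise, the infimum defining $\rho(w)$ can be absorbed into $\inf_w$. The translation \eqref{eq:unitaries} adds no alternations, so $\sigma_p$ is equivalent to an $\exists\forall\exists$-sentence.

By Theorem \ref{thm:sentence}, $\sigma_2^{M_n}$ is $0$ for $n=4^k$ and is bounded away from $0$ for $n=3\cdot4^k$. We thus recover the fact, proved in \cite{AG}, that the values of an $\exists\forall\exists$-sentence in $M_n$ need not converge as $n\to\infty$.

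\end{document}
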